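\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\B}{\dot{\mathbf B}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\tU}{\mathcal U}
\newcommand{\eU}{\EuScript U}
\newcommand{\eE}{\EuScript E}
\newcommand{\eF}{\EuScript F}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

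\title[Canonical bases via traces]{Canonical bases of Schur and enveloping
algebras via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof that the map from $\dot U(\mathfrak{sl}_n)$ to the
$q$-Schur algebra takes canonical basis elements to distinct canonical basis
elements or to zero. The proof compares two traces, and needs neither crystal
operators nor categorification. One of its lemmas also yields Webster's
fullness theorem and the corresponding comparison of $p$-canonical bases.
\end{abstract}

\maketitle

\section{Introduction}

The modified quantum group $\U$ of $\mathfrak{sl}_n$ and the $q$-Schur algebra
$S=S_q(d,n)$ both have canonical bases, but for different reasons. Lusztig's
basis $\B$ of $\U$ is assembled from tensor products of lowest and highest
weight modules \cite{Lu}. The basis $\B_d$ of $S$ records the intersection
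cohomology of $GL_d$-orbits on pairs of flags \cite{BLM}. The two algebras are
linked by a surjection $\phi\colon\U\to S$, and our subject is the following
comparison.

\begin{itheorem}\label{main}
The map $\phi$ restricts to a bijection $\B\setminus\ker\phi\to\B_d$.
\end{itheorem}

This theorem is known. Schiffmann and Vasserot \cite{SV} prove it in a form
covering affine type $A$. They construct a crystal basis of tensor space,
compare the geometries of quivers and flags, and then apply Kashiwara's results
\cite{Ka} on the crystal of $\U$. Webster \cite{We} identifies both bases with
indecomposable objects of 2-categories, using \cite{We2}, parity sheaves and
singular Soergel bimodules, and proves that a functor between them is full. He
also raises the question of a direct proof at the level of algebras. Closest in
spirit to the present note is the work of McGerty \cite{Mc}, who obtains
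Lusztig's inner product as a limit of inner products on Schur algebras, and
with it the statement for each fixed basis element when $d$ is large. See also
\cite[\S4.3]{Gr} and \cite{Du} for earlier discussion of finite type, and
\cite{LW} for a short proof that $\phi(b)$ is a nonnegative combination of
$\B_d$.

Our proof is direct, and works with a single $d$. It has three steps.
\begin{itemize}
\item Each algebra has a trace, $\tau$ on $\U$ and $\sigma$ on $S$, whose
inner product makes the canonical basis almost orthonormal. On a nonzero
idempotent $1_\mu$, both traces have leading term $v^{-|\mu|^2}$.
\item A trace with values of this shape is a positive combination of
irreducible characters. Applied to $\frac32\tau-\sigma\phi$, this shows that
$\phi$ multiplies squared lengths by at most $\frac32$.
\item Since $\frac32<2$, integrality forces $\phi(b)\in\pm\B_d\cup\{0\}$, with
no repetitions. A leading term computation fixes the sign.
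\end{itemize}
The inputs are standard properties of each basis taken separately, listed in
Sections \ref{sec:U} and \ref{sec:S}.

Webster also proves a categorical strengthening of Theorem \ref{main}. It
concerns Khovanov and Lauda's 2-functor $\Phi$ from their 2-category $\tU$, or
from a slight enlargement $\eU$, to the ordinary or equivariant flag category
$\Flag_d^{(G)}$. We recover this as well, from the first lemma in the proof of
Theorem \ref{main}.

\begin{itheorem}\label{full}
Work over any field $\mathbf k$.
\begin{enumerate}
\item The 2-functor $\Phi\colon\eU\to\Flag_d^{(G)}$ is full on 2-morphisms and
essentially surjective on 1-morphisms. So is $\Phi\colon\tU\to\Flag_d$, if $n$
is invertible in $\mathbf k$.
\item For every prime $p$, the map $\phi$ restricts to a bijection
$\B^{(p)}\setminus\ker\phi\to\B_d^{(p)}$ of $p$-canonical bases.
\end{enumerate}
\end{itheorem}

Several ideas below are borrowed. Lemma \ref{lem:rotate} is a numerical version
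of the adjunction argument in Webster's first proof of fullness, and our
treatment of bubbles and of indecomposables follows his; for $\mathfrak{sl}_2$
see \cite{BL}. Inner products on Schur algebras appear in \cite{Lu2,Mc}. The
expansion of a Gaussian in irreducible characters goes back to Kostant
\cite{Ko}; see \cite{EK}. Recognizing basis elements by their length is a
method of Kashiwara and Lusztig \cite[14.2.3]{Lu}. As far as we know,
Proposition \ref{prop:positive} and its use to compare the bases are new.

\section{Background}

Fix $n\ge2$ and $d\ge0$. Give $\Z^n$ the usual dot product, with
$|\mu|^2=\mu\cdot\mu$ and simple roots $\alpha_i$. Let
$X=\{\mu\in\Z^n:\sum\mu_i=d\}$, let $X^+$ be its dominant elements, and let
$\Lambda=X\cap\N^n$. For $\mu,\nu\in X$ put
\[g_{\nu\mu}=v^{-(|\nu|^2+|\mu|^2)/2}.\]
The exponent is an integer, because $|\mu|^2\equiv d\pmod 2$.

Let $\A=\Z[v,v^{-1}]$, $\cO=\mathbb Q[[v^{-1}]]$ and
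$\K=\mathbb Q((v^{-1}))$. We work over $\K$, and mark integral forms by a
subscript $\A$. The degree of an element of $\K$ is its highest power of $v$,
and a series converges when the degrees of its terms tend to $-\infty$. We
order $\K$ by the sign of the leading coefficient. A convergent sum of
nonnegative elements is nonnegative.

A basis $\{b_k\}$ is {\bf almost orthonormal} for a bilinear form if
$(b_k,b_l)\in\delta_{kl}+v^{-1}\cO$. In that case, let $x=\sum a_kb_k\ne0$,
let $m=\max\deg a_k$, and let $a_{k,m}$ be the coefficient of $v^m$ in $a_k$.
Then
\begin{equation}\label{eq:lead}
(x,x)\text{ has leading term }\Big(\sum_k a_{k,m}^2\Big)v^{2m}.
\end{equation}
In particular, the form is positive definite.

\subsection{The modified quantum group}\label{sec:U}

The set $X$ is identified with one coset of the root lattice in the weight
lattice of $\mathfrak{sl}_n$. The algebra $\U$ and its basis split according to
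these cosets, and $\phi$ kills the other summands. From now on, $\U$ denotes
the summand with weights in $X$. It is spanned by {\bf words}, that is,
products of $E_i$'s and $F_i$'s times an idempotent $1_\mu$, and
\begin{equation}\label{eq:comm}
(E_iF_j-F_jE_i)1_\mu=\delta_{ij}[\mu\cdot\alpha_i]1_\mu,\qquad
[k]=\frac{v^k-v^{-k}}{v-v^{-1}}.
\end{equation}
Write $E_\bi=E_{i_1}\cdots E_{i_k}$, and similarly $F_\bi$. Let $*$ be the
linear anti-involution that fixes each $1_\mu$ and exchanges $E_i$ with $F_i$.
We use four facts from \cite{Lu}.

\begin{enumerate}
\item[(U1)] \cite[25.2.1 and its proof]{Lu} Let $\mathbf B$ be the canonical
basis of the half quantum group $\mathbf f$, and write $c^+$ and $c^-$ for the
copies of $c\in\mathbf f$ written in $E$'s and in $F$'s. The basis $\B$ of
$\U_\A$ consists of elements $c\diamondsuit_\mu c'$, for $c,c'\in\mathbf B$ and
$\mu\in X$. Each is bar-invariant and lies in some $1_\nu\U1_\mu$. The
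difference $c^+c'^-1_\mu-c\diamondsuit_\mu c'$ is a combination of elements
$e\diamondsuit_\mu e'$ with $e,e'$ of smaller degree than $c,c'$.

\item[(U2)] \cite[26.1.2, 26.1.3, 26.3.1]{Lu} There is a symmetric bilinear
form on $\U$ for which $\B$ is almost orthonormal and the spaces
$1_\nu\U1_\mu$ are mutually orthogonal. For $x\in1_\nu\U1_\mu$,
\[(E_ix,y)=v^{1+\nu\cdot\alpha_i}(x,F_iy),\qquad
(xF_i,y)=v^{1+\mu\cdot\alpha_i}(x,yE_i).\]
Moreover $(1_\mu,1_\mu)=1$, and $(F_\bi1_\mu,F_\bj1_\mu)$ does not depend on
$\mu$.

\item[(U3)] \cite[19.1.2, 19.3.3]{Lu} For $\lambda\in X^+$, the simple module
$L(\lambda)$ has a symmetric bilinear form with orthogonal weight spaces and an
almost orthonormal basis. For $x$ of weight $\nu$, it satisfies the first
identity in (U2).

\item[(U4)] \cite[14.4.13]{Lu} A monomial in the generators of $\mathbf f$ is
an $\N[v,v^{-1}]$-combination of $\mathbf B$.
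\end{enumerate}

\subsection{The Schur algebra}\label{sec:S}

The following is from \cite{BLM}; there is a summary in
\cite[\S\S2--3]{LW}. Let $G=GL_d$. For $\mu\in\Lambda$, let $\Fl_\mu$ be the
variety of flags $0=V_0\subset\dots\subset V_n$ in $d$-space with
$\dim V_i/V_{i-1}=\mu_i$. Its dimension is $(d^2-|\mu|^2)/2$. The $G$-orbits
$O_A$ in $\Fl_\nu\times\Fl_\mu$ are indexed by matrices $A=(a_{ij})$ over $\N$
with row sums $\nu$ and column sums $\mu$. Exchanging the flags transposes $A$.

The algebra $S_\A$ has a basis $e_A$. At $v=\sqrt q$, for any prime power $q$,
it becomes the convolution algebra of $G(\mathbb F_q)$-invariant functions on
pairs of flags, and $e_A$ becomes the indicator function of $O_A$. Put
$[A]=v^{\dim\Fl_\nu-\dim O_A}e_A$.

\begin{enumerate}
\item[(S1)] The basis $\B_d$ consists of bar-invariant elements
$\{A\}\in[A]+\sum_{A'}v^{-1}\Z[v^{-1}][A']$, where $A'$ has the same row and
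column sums as $A$. By the decomposition theorem, its structure constants lie
in $\N[v,v^{-1}]$.

\item[(S2)] The homomorphism $\phi$ is surjective, commutes with the bar
involutions, and maps $\U_\A$ into $S_\A$. It sends
$1_\mu\mapsto[\diag\mu]$, $E_i1_\mu\mapsto[A]$ and $1_\mu F_i\mapsto[A^t]$,
where $A$ is obtained from $\diag\mu$ by moving one unit from position
$(i+1,i+1)$ to $(i,i+1)$. These three elements lie in $\B_d$, except that a
matrix with a negative entry is read as $0$.
\end{enumerate}

Transposition of functions reverses convolution. The map $[A]^*=[A^t]$ differs
from it by the automorphism that scales $1_\nu S1_\mu$ by
$v^{\dim\Fl_\nu-\dim\Fl_\mu}$ or its inverse. So $*$ is an anti-involution of
$S$, and $\phi(x^*)=\phi(x)^*$ by (S2).

\subsection{Categorifications}\label{sec:C}

This subsection is needed only for Theorem \ref{full}. Let $\tU$ be the
idempotent completion of the 2-category of \cite{KL} over $\mathbf k$, with
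objects $X$. We write $\Hom^k$ for 2-morphisms of degree $k$, and
$\Hom^\bullet=\bigoplus_k\Hom^k$. On Grothendieck groups, $v$ acts by the shift
with $\Hom^k(u,vu')=\Hom^{k+1}(u,u')$.

For $\mu\in\Lambda$, let $H_\mu$ be the cohomology of $\Fl_\mu(\mathbb C)$ over
$\mathbf k$, either ordinary or $G$-equivariant. Put $H_\mu=0$ for
$\mu\notin\Lambda$. This ring is generated by the homogeneous components of the
total Chern classes $c_i=c(V_i/V_{i-1})$. In the ordinary case,
$c_1\cdots c_n=1$.

\begin{enumerate}
\item[(C1)] \cite[\S1, \S3]{KL} The spaces $\Hom^k$ in $\tU$ are finite
dimensional, and its split Grothendieck group is $\U_\A$. A duality on $\tU$
induces the bar involution. The generators $\eE_i$ and $\eF_i$ are biadjoint up
to shift. The units $1_\mu\to\eF_i\eE_i1_\mu$ and $1_\mu\to\eE_i\eF_i1_\mu$
have degrees $1+\mu\cdot\alpha_i$ and $1-\mu\cdot\alpha_i$.

\item[(C2)] \cite[\S\S5--6]{KL} There is a graded 2-functor $\Phi$ from $\tU$
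to graded bimodules, with $\mu\mapsto H_\mu$. It sends $\eE_i1_\mu$ and
$1_\mu\eF_i$ to shifts of the cohomology ring $H_{\mu,i}$ of the orbit $O_A$ in
(S2). The dot 2-morphism acts by a Chern class which generates $H_{\mu,i}$ as
an algebra over $H_\mu$, and also over $H_{\mu+\alpha_i}$. Up to signs, the
bubbles labeled $i$ in $\End^\bullet(1_\mu)$ act by the components of
$(c_{i+1}/c_i)^{\pm1}$.
\end{enumerate}

The 1-morphisms of $\Flag_d$ (ordinary case) and $\Flag_d^G$ (equivariant case)
are the summands of sums of shifts of images of words. Webster's $\eU$ has the
same words as $\tU$, but its 2-morphisms are computed in the 2-category for
$\mathfrak{sl}_{n+1}$, through $\mu\mapsto(\mu,0)$. By (C2) for
$\mathfrak{sl}_{n+1}$, the functor $\Phi$ extends to $\eU$, and there are now
bubbles labeled $n$, with $c_{n+1}=1$.

For $\mathbf k=\mathbb F_p$, the {\bf $p$-canonical bases} $\B^{(p)}$ and
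$\B_d^{(p)}$ are the classes of the indecomposable 1-morphisms of $\tU$ and
$\Flag_d$ that are self-dual, or equivalently have bar-invariant class. The
second definition uses an identification $K(\Flag_d)\cong S_\A$, which we prove
in Section \ref{sec:full}.

\section{Traces}

A {\bf trace} is a linear map $t\colon\U\to\K$ with $t(xy)=t(yx)$. It vanishes
on $1_\nu\U1_\mu$ for $\nu\ne\mu$. We say that $t$ {\bf decays} if, for all
fixed $\bi$ and $\bj$, we have $t(E_\bi F_\bj1_\mu)\to0$ as $|\mu|\to\infty$.
Theorem \ref{main} rests on the following criterion.

\begin{proposition}\label{prop:positive}
Let $t$ be a decaying trace. Suppose that $t(1_\mu)$ is positive, has degree
$-|\mu|^2$, and is invariant under permuting the entries of $\mu$. Then
$t(x^*x)\ge0$ for all $x\in\U$.
\end{proposition}

\begin{lemma}\label{lem:rotate}
A decaying trace that vanishes on every $1_\mu$ is zero.
\end{lemma}

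\begin{proof}
Suppose that $t$ kills all words of length less than $\ell$, where $\ell\ge1$.
By \eqref{eq:comm}, its value on a word of length $\ell$ is unchanged when an
$E_i$ is moved past an $F_j$. So we need only treat words $E_\bi F_\bj1_\mu$ in
which $E_\bi$ and $F_\bj$ have opposite weights $\beta$ and $-\beta$. Here
$\beta\ne0$, and
\[t(E_\bi F_\bj1_\mu)=t(F_\bj E_\bi1_{\mu-\beta})=t(E_\bi F_\bj1_{\mu-\beta}).\]
Thus the value is constant along $\mu,\mu-\beta,\mu-2\beta,\dots$. It tends to
zero, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Let $\chi_\lambda(x)$ be the trace of $x$ on $L(\lambda)$. We will show that
$t=\sum_{\lambda\in X^+}a_\lambda\chi_\lambda$ with $a_\lambda>0$.

The matrix of weight multiplicities $(\chi_\lambda(1_\mu))_{\lambda,\mu\in X^+}$
is unitriangular for the dominance order, and each $\lambda$ dominates only
finitely many dominant weights. So it has a unitriangular integer inverse
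$(r_{\nu\lambda})$. Put
\[a_\lambda=\sum_{\nu\in X^+,\ \nu\ge\lambda}t(1_\nu)\,r_{\nu\lambda}.\]
The series converges, since $t(1_\nu)\to0$. For dominant $\nu>\lambda$ we have
\[|\nu|^2-|\lambda|^2=|\nu-\lambda|^2+2(\nu-\lambda)\cdot\lambda>0.\]
Hence $a_\lambda$ has the same leading term as $t(1_\lambda)$: it is positive
of degree $-|\lambda|^2$. By construction,
$\sum_\lambda a_\lambda\chi_\lambda(1_\mu)=t(1_\mu)$ for dominant $\mu$, and so
for all $\mu$ by permutation invariance.

Next we bound the characters. The same inequality shows that the weights $\mu$
of $L(\lambda)$ satisfy $|\mu|\le|\lambda|$, so
$|\mu\cdot\alpha_i|\le N:=\lfloor2|\lambda|\rfloor$. Let $\eta$ be a highest
weight vector. The $\cO$-span $M$ of the vectors $F_\bj\eta$ is a lattice in
$L(\lambda)$, stable under each $F_i$ and $1_\mu$. Moving $E_i$ across $F_\bj$
by \eqref{eq:comm} gives $E_iM\subset v^NM$. Thus a word $w1_\mu$ of length
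$\ell$ satisfies
\[\deg\big(a_\lambda\chi_\lambda(w1_\mu)\big)\le2\ell|\lambda|-|\lambda|^2,\]
and $\chi_\lambda(w1_\mu)=0$ unless $|\lambda|\ge|\mu|$. Therefore
$\sum a_\lambda\chi_\lambda$ converges to a decaying trace. By Lemma
\ref{lem:rotate}, it equals $t$.

It remains to see that $\chi_\lambda(x^*x)\ge0$. Multiply the form of (U3) by
$g_{\nu\lambda}$ on the $\nu$-weight space. The result $\langle\ ,\ \rangle$ is
still positive definite. Since
\begin{equation}\label{eq:gauss}
g_{\nu+\alpha_i,\lambda}\;v^{1+\nu\cdot\alpha_i}=g_{\nu\lambda},
\end{equation}
the adjoint of $E_i$ is now $F_i$, and so the adjoint of $x$ is $x^*$. In an
orthogonal basis $\{m_k\}$, we get
$\chi_\lambda(x^*x)=\sum_k\langle xm_k,xm_k\rangle/\langle m_k,m_k\rangle\ge0$.
\end{proof}

We now produce the two traces to be compared.

\begin{lemma}\label{lem:traces}
\begin{enumerate}
\item There is a decaying trace $\tau$ on $\U$ with
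$\tau(x^*y)=g_{\nu\mu}\,(x,y)$ for $x,y\in1_\nu\U1_\mu$. In particular,
$\tau(1_\mu)=v^{-|\mu|^2}$.
\item There is a trace $\sigma$ on $S$ such that, for $[A],[A']\in1_\nu S1_\mu$,
\[\sigma([A]^*[A'])=\delta_{AA'}\,g_{\nu\mu}\,\pi_A,\qquad
\pi_A=\prod_{i,j}\prod_{k=1}^{a_{ij}}(1-v^{-2k})^{-1}.\]
In particular, $\sigma(1_\mu)=v^{-|\mu|^2}\pi_{\diag\mu}$ for $\mu\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\langle x,y\rangle=g_{\nu\mu}(x,y)$ on $1_\nu\U1_\mu$, keeping these
spaces orthogonal. By (U2), \eqref{eq:gauss} and symmetry, we have
$\langle zx,y\rangle=\langle x,z^*y\rangle$ and
$\langle xz,y\rangle=\langle x,yz^*\rangle$ for all $z\in\U$. Define
$\tau(x)=\sum_\mu\langle1_\mu,x\rangle$. For $x,y\in1_\nu\U1_\mu$,
\[\tau(x^*y)=\langle1_\mu,x^*y\rangle=\langle x,y\rangle
=\langle1_\nu,yx^*\rangle=\tau(yx^*).\]
Both ends vanish if $x$ and $y$ have different weights, so $\tau$ is a trace.
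If $F_\bj$ has weight $-\beta$, then $\tau(E_\bi F_\bj1_\mu)$ is
$g_{\mu-\beta,\mu}$ times a constant independent of $\mu$, by (U2). So $\tau$
decays.

(2) The stabilizer of a point of $O_A$ is the semidirect product of
$\prod GL_{a_{ij}}$ with a split unipotent group, and has dimension
$d^2-\dim O_A$. So at $v=\sqrt q$,
\[|O_A(\mathbb F_q)|\,/\,|G(\mathbb F_q)|=v^{2\dim O_A-2d^2}\pi_A.\]
Let $\sigma(e_A)$ be $v^{2\dim O_A-d^2}\pi_A$ if $A$ is diagonal, and $0$
otherwise. At $v=\sqrt q$, this is a multiple of the ordinary matrix trace:
\[\sigma(f)=v^{d^2}\,|G(\mathbb F_q)|^{-1}\sum_Vf(V,V).\]
That holds for infinitely many $q$, so $\sigma$ is a trace. The matrix trace of
$e_{A^t}e_{A'}$ is $\delta_{AA'}|O_A(\mathbb F_q)|$, so
$\sigma(e_{A^t}e_{A'})=\delta_{AA'}v^{2\dim O_A-d^2}\pi_A$. Finally,
\[[A]^*[A]=v^{\dim\Fl_\nu+\dim\Fl_\mu-2\dim O_A}e_{A^t}e_A,\qquad
v^{\dim\Fl_\nu+\dim\Fl_\mu-d^2}=g_{\nu\mu}.\qedhere\]
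\end{proof}

Put $(x,y)_S=g_{\nu\mu}^{-1}\sigma(x^*y)$ on $1_\nu S1_\mu$. By Lemma
\ref{lem:traces}(2) and (S1), the elements $\{A\}$ are almost orthonormal for
this form.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the trace $t=\frac32\tau-\sigma\phi$. It decays, because $\phi$ kills
$1_\mu$ outside the finite set $\Lambda$. The value $t(1_\mu)$ is permutation
invariant. Its leading term is $\frac12v^{-|\mu|^2}$ for $\mu\in\Lambda$ and
$\frac32v^{-|\mu|^2}$ otherwise. Proposition \ref{prop:positive} therefore
gives
\begin{equation}\label{eq:key}
(\phi x,\phi x)_S\le\tfrac32(x,x)\qquad\text{for }x\in1_\nu\U1_\mu.
\end{equation}

Let $b\in\B$ with $\phi(b)\ne0$, and write $\phi(b)=\sum z_A\{A\}$. The $z_A$
are bar-invariant elements of $\A$. By \eqref{eq:lead} and \eqref{eq:key}, they
have degree at most $0$. Hence they are integers, and $\sum z_A^2\le\frac32$.
Thus $\phi(b)=\pm\{A\}$ for some $A$.

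Suppose that a different element $b'\in\B$ has $\phi(b')=\epsilon\phi(b)$, with
$\epsilon=\pm1$. It has the same weights as $b$. Taking $x=b+\epsilon b'$ in
\eqref{eq:key} and comparing constant terms gives $4\le3$, which is false. So
each $A$ arises from at most one $b$. Since $\phi$ is onto, each $A$ arises
from exactly one.

To fix the sign, write $b=c\diamondsuit_\mu c'$. Monomials span $\mathbf f$, so
there are monomials $m$ and $m'$ in which $c$ and $c'$ occur with nonzero
coefficients $f$ and $f'$. These lie in $\N[v,v^{-1}]$ by (U4). By (U1), the
coefficient of $b$ in the word $w=m^+m'^-1_\mu$ is $ff'$. By the previous
paragraph, the coefficient of $\{A\}$ in $\phi(w)$ is then $\pm ff'$, with the
same sign as in $\phi(b)=\pm\{A\}$. But $\phi(w)$ is a product of elements of
$\B_d\cup\{0\}$, so its coefficients lie in $\N[v,v^{-1}]$ by (S1). The sign is
therefore $+$.
\end{proof}

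\section{Fullness}\label{sec:full}

Theorem \ref{full} follows from a statement that holds over every field, in
both the ordinary and the equivariant case.

\begin{theorem}\label{thm:generate}
For all 1-morphisms $u,u'\colon\mu\to\nu$ in $\tU$, the right $H_\mu$-module
$\Hom^\bullet(\Phi u,\Phi u')$ is generated by the image of
$\Hom^\bullet(u,u')$.
\end{theorem}

\begin{proof}
Write $M(u,u')=\Hom^\bullet(\Phi u,\Phi u')$, and let $I(u,u')$ be the
submodule generated by the image. These are bounded below, and finite
dimensional in each degree. By adjunction, it suffices to prove
$I(1_\mu,u)=M(1_\mu,u)$ for $u\colon\mu\to\mu$. On this space, the left and
right actions of $H_\mu$ agree. Put
\[h_M(u)=v^{-|\mu|^2}\sum_kv^{-k}\dim M^k(1_\mu,u),\]
and define $h_I$ in the same way. Both are additive and compatible with shifts.
So they define linear forms on $\U$, which we take to be zero on $1_\nu\U1_\mu$
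for $\nu\ne\mu$.

We claim that both are traces. For $u\colon\mu\to\mu+\alpha_i$, the two
adjunctions give isomorphisms
\[M(1_\mu,\eF_iu)\cong M(\eE_i1_\mu,u)\cong M(1_{\mu+\alpha_i},u\eF_i).\]
These come from $\tU$, so they match the images of $\Phi$. The first is linear
over $H_\mu$, and the second over $H_{\mu+\alpha_i}$. In the middle space, the
image of $\Phi$ is stable under precomposition with the dot. By (C2), its spans
over $H_\mu$ and over $H_{\mu+\alpha_i}$ both equal its span over $H_{\mu,i}$.
So the isomorphisms also match the submodules $I$. By (C1), degree $k$ in the
middle becomes degree $k+1+\mu\cdot\alpha_i$ on the left and
$k-1-\mu\cdot\alpha_i$ on the right. The difference is
$|\mu+\alpha_i|^2-|\mu|^2$, so $h(F_ix)=h(xF_i)$ for $h=h_M,h_I$. The same
argument with $-\alpha_i$ in place of $\alpha_i$ gives $h(E_ix)=h(xE_i)$. This
proves the claim.

Both traces decay, since $H_\mu=0$ outside $\Lambda$. They agree on each
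$1_\mu$, since $I(1_\mu,1_\mu)=H_\mu=M(1_\mu,1_\mu)$. By Lemma
\ref{lem:rotate}, $h_I=h_M$. Hence $I=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
\emph{Fullness.} It is enough to check this on words. By Theorem
\ref{thm:generate}, we need only show that $\End^\bullet(1_\mu)\to H_\mu$ is
onto. For $\eU$, the image contains the components of $c_n$ and of each
$c_{i+1}/c_i$, hence those of every $c_i$. For $\tU$ and ordinary cohomology,
it contains the components of $\prod_j(c_i/c_j)=c_i^n$. Each component of
$c_i^n$ of positive degree is $n$ times the corresponding component of $c_i$,
plus a polynomial in lower ones. So we recover $c_i$ by induction when $n$ is
invertible.

\emph{Indecomposables.} Fix $\mu$ and $\nu$, and let $J$ be the ideal of degree
zero bimodule maps that lie in $\Hom^\bullet(-,-)\cdot H_\mu^{>0}$. It is
nilpotent on each endomorphism ring, since $H_\mu$ is central in $\End^\bullet$
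and $\End^\bullet$ is bounded below. By Theorem \ref{thm:generate}, $\Phi$ is
full on $\tU$ modulo $J$.

Let $u$ be indecomposable in $\tU$. Then $\End(\Phi u)/J$ is a quotient of the
local ring $\End(u)$, so $\Phi u$ is indecomposable or zero. Suppose that $u'$
is also indecomposable and $\Phi u\cong\Phi u'\ne0$. Choose $f\colon u\to u'$
and $g\colon u'\to u$ with $\Phi(gf)\equiv1$ modulo $J$. Then $gf$ is not
nilpotent, so it is invertible, and $u\cong u'$. Every 1-morphism of
$\Flag_d^{(G)}$ is a summand of an image under $\Phi$. By the Krull--Schmidt
theorem, $\Phi$ therefore induces a bijection from the isomorphism classes of
indecomposables that it does not kill to those of $\Flag_d^{(G)}$. This
completes the proof of (1).

\emph{Grothendieck groups.} We have just seen that
$K(\Phi)\colon\U_\A\to K(\Flag_d^{(G)})$ is onto. We claim that it has the same
kernel as $\phi$. Over $\mathbb Q(v)$, the kernel of $\phi$ is generated by the
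$1_\mu$ with $\mu\notin\Lambda$ \cite{DG}. These are killed by $K(\Phi)$, whose
target is free over $\A$. This gives one inclusion.

For the other, the Poincar\'e series of $H_\mu$ in the variable $v^{-1}$ is
$\kappa\,\pi_{\diag\mu}$, where $\kappa=1$ in the equivariant case and
$\kappa=\prod_{k=1}^d(1-v^{-2k})$ in the ordinary case. So
$h_M=\kappa\,\sigma\phi$, by Lemmas \ref{lem:rotate} and \ref{lem:traces}. If
$K(\Phi)$ kills $x\in1_\nu\U_\A1_\mu$, then it kills $x^*x$, so $h_M(x^*x)=0$.
Hence $(\phi x,\phi x)_S=0$, and $\phi x=0$. This proves the claim. As
$\phi(\U_\A)=S_\A$ by Theorem \ref{main}, we obtain
$K(\Flag_d^{(G)})\cong S_\A$ with $K(\Phi)=\phi$.

Finally, let $u$ be an indecomposable with $\Phi u\ne0$, and let $Du$ be its
dual. Then $[\Phi Du]$ is the bar conjugate of $[\Phi u]$. By the bijection
above, $[\Phi u]$ is bar-invariant if and only if $Du\cong u$. This proves (2).
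\end{proof}

\begin{remark}
Webster also states fullness with parity sheaves as the target. He defines that
functor by composing $\Phi$ with an equivalence, so the two statements are the
same. He further observes that $\tU\to\Flag_d^G$ need not be full. Indeed,
$\End^2(1_\mu)$ in $\tU$ is spanned by $n-1$ bubbles \cite[\S3]{KL}, while the
equivariant $H_\mu$ has dimension $n$ in degree $2$ if all $\mu_i>0$. Such a
$\mu$ exists exactly when $d\ge n$. When $d<n$, every $\mu\in\Lambda$ has some
$c_i=1$, and the argument above gives fullness.
\end{remark}

\end{document}
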